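# Exact phase-separation boundary of lattice fermions in a spin-dependent harmonic trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the conditions under which repulsion expels one spin component from the center of a one-dimensional Fermi-Hubbard gas in a spin-dependent harmonic trap. This boundary was previously known from simulations and a two-parameter fit. In the large-cloud limit we give an exact criterion and determine both constants of the fit at every filling. For dense clouds we obtain the entire phase diagram. Separation then sets in above a Fermi energy and above a trap ratio fixed by the magnetization curve of the Mott insulator, and the boundary has no minimum. For dilute clouds the boundary has a minimum, whose position and depth we compute. The fitted power law fails in both regimes.

## I. Introduction

Fermionic atoms in optical lattices realize the Hubbard model, and trapped clouds with a Mott-insulating core have been observed [1]. When two hyperfine states feel different traps, repulsion can push the loosely confined state out of the center.

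This effect has been studied numerically, first by spin-density-functional theory [2]. Using the density-matrix renormalization group (DMRG) for 40 atoms, Chen and Gao [3] fitted the boundary between the phase-mixed (PM) and phase-separated (PS) regions by

$$u=u_c+\frac{\alpha}{\gamma-1},\qquad u_c=1.64,\quad \alpha=10.932, \tag{1}$$

where $u$ is the repulsion and $\gamma$ the ratio of the trap strengths. They later found a shallow minimum in each boundary they computed, and linked it to the formation of an insulating core [4]. The continuum gas was treated numerically in Ref. [5].

The local-density approximation with Bethe-ansatz input has been applied to attractive lattice gases [6], including a spin-dependent tilt [7]. At strong repulsion a trapped gas behaves as a Heisenberg chain [8,9], whose spins segregate in a weak field gradient [10]. To our knowledge, none of these works gives an analytical boundary for the problem of Refs. [3,4].

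Here we derive that boundary for large clouds. Theorem 1 is the general criterion. Theorems 2 and 3 determine $u_c$ and $\alpha$ at all fillings. Theorem 4 locates the minimum for dilute clouds. Theorem 5 gives the complete diagram for dense clouds, where the minimum disappears.

## II. The model

With the tunneling as the unit of energy, the Hamiltonian is

$$\hat H=\sum_{i,\sigma}\left(2\hat n_{i\sigma}-\hat c^\dagger_{i\sigma}\hat c_{i+1\sigma}-\hat c^\dagger_{i+1\sigma}\hat c_{i\sigma}\right)+u\sum_i\hat n_{i\uparrow}\hat n_{i\downarrow}+\sum_{i,\sigma}V_\sigma i^2\hat n_{i\sigma}, \tag{2}$$

with $u>0$ and $\gamma=V_\uparrow/V_\downarrow>1$. The band is $\omega(k)=2-2\cos k$.

Set $\ell=V_\downarrow^{-1/2}$ and $x=i/\ell$. We take $\ell\to\infty$ with $N_\sigma/\ell\to\rho_\sigma>0$, before any other limit, and write $\rho=\rho_\uparrow+\rho_\downarrow$. A *limit profile* $n_\sigma(x)$ is a weak limit of ground-state densities, and $n=n_\uparrow+n_\downarrow$.

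A single free component at chemical potential $a$ has density $n_0(a)=\pi^{-1}\arccos(1-a/2)$ for $0\le a\le4$, continued by 0 below and 1 above. Its pressure is $p_0(a)=\int_{-\infty}^a n_0$. We define

$$\Phi(a)=\int n_0(a-x^2)\,dx,\qquad B(a,y)=\int_{|x|>y}n_0(a-x^2)\,dx,\qquad \Phi(w)=\rho. \tag{3}$$

Thus $w$ is the Fermi energy of all the atoms when they are placed in the spin-down state.

Let $e(n_\uparrow,n_\downarrow)$ be the convex ground-state energy density of the homogeneous chain. Its Legendre transform is the pressure $p(a,b)$, where $a$ and $b$ are the up and down chemical potentials. Densities are subgradients of $p$, and $p(a,b)=p(b,a)$. Three properties are elementary.

- **(E1)** If $a\le0$, then $p=p_0(b)$, since up atoms cannot lower the energy.
- **(E2)** If $a\ge4+u$, then $p=a-2+p_0(b-u)$. This follows from $\hat n_{i\uparrow}\hat n_{i\downarrow}\ge\hat n_{i\downarrow}+\hat n_{i\uparrow}-1$, which is an equality for a filled up band.
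- **(E3)** A product of two Fermi seas gives $p\ge p_0(a)+p_0(b-un_0(a))$.

We also use the Bethe-ansatz solution [11–13], which we take as given. For $a\ge b$ and $a+b\le4+u$, the dressed energies satisfy

$$\begin{aligned}\varepsilon_c(k)&=\omega(k)-a+\int K_1(\sin k-\Lambda)\,\varepsilon_s^-(\Lambda)\,d\Lambda,\\ \varepsilon_s(\Lambda)&=a-b+\int_{-\pi}^{\pi}\cos k\,K_1(\sin k-\Lambda)\,\varepsilon_c^-(k)\,dk-(K_2*\varepsilon_s^-)(\Lambda).\end{aligned} \tag{4}$$

Here $f^-=\min(f,0)$ and $K_m(y)=\pi^{-1}(mu/4)/[(mu/4)^2+y^2]$. In this region $n\le1$, with $n=1$ if $\varepsilon_c\le0$ everywhere. Down atoms are absent exactly when $\varepsilon_s(0)\ge0$. The other regions follow by spin flip and by the particle-hole map $(a,b,n_\sigma)\to(4+u-a,4+u-b,1-n_\sigma)$. We need three known consequences.

**(B1) Saturation line.** For $a>0$, $p(a,b)=p_0(a)$ if and only if $b\le b_c(a)$, where

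$$b_c(a)=\min\{u,\;a-h_u(a)\},\qquad h_u(a)=\frac4\pi\int_0^{\pi n_0(a)}\sin q\,\arctan\frac{4\sin q}{u}\,dq. \tag{5}$$

To obtain $h_u$, put $\varepsilon_s^-=0$ and $\varepsilon_s(0)=0$ in Eq. (4) and integrate by parts. The branch $b_c=u$ comes from the particle-hole map. The function $h_u$ is nondecreasing, with maximum $h_s=\sqrt{u^2+16}-u\le8/u$.

**(B2) Mott region.** If $\max(a,b)\ge4$, then $n\ge1$, because Eq. (4) gives $\varepsilon_c\le\omega-a$. By particle-hole symmetry, $\min(a,b)\le u$ implies $n\le1$.

When both conditions hold, $n=1$ and $n_\uparrow=\nu(a-b)$, where $\nu$ is the half-filled magnetization curve [12]. It vanishes below $-h_s$ and equals 1 above $h_s$. Its inverse, $h_M(s)=\frac{d}{ds}e(s,1-s)$, is increasing and odd about $s=1/2$.

**(B3) Strong coupling** [14]. Let $u\to\infty$ with $a,b\to\mu$ and $u(a-b)\to H$. Then $n\to n_0(\mu)$, and for $\mu>0$

$$n_\uparrow/n\to\nu_\infty\big(H/J(n_0(\mu))\big),\qquad J(n)=4n-\tfrac2\pi\sin2\pi n.$$

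Here $\nu_\infty(z)$ is the up fraction in the ground state of $\sum_j(\mathbf S_j\cdot\mathbf S_{j+1}-zS^z_j)$. It is continuous and increases strictly from 0 to 1 on $[-2,2]$ [15].

Theorems 2(a) and 4 below do not use the Bethe ansatz.

## III. Analytical results

We call the cloud PS if every limit profile has $n_\downarrow=0$ near $x=0$. We call it PM if every limit profile has $n_\downarrow$ bounded below by a positive constant there. The critical interaction is

$$u_*=\inf\{u:\text{the cloud is PS for some }\gamma>1\}.$$

Write $a_x=a-\gamma x^2$ and $b_x=b-x^2$. We begin with the standard box argument for the local-density description, in the manner of Ref. [16].

**Lemma 1.** *Let $(a,b)$ maximize $a\rho_\uparrow+b\rho_\downarrow-G(a,b)$, where $G=\int p(a_x,b_x)\,dx$. Every limit profile satisfies*

$$(n_\uparrow,n_\downarrow)(x)\in\partial p(a_x,b_x)\ \text{ a.e.},\qquad \int n_\sigma\,dx=\rho_\sigma. \tag{6}$$

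*Conversely, any $(a,b)$ for which Eq. (6) has a solution is a maximizer.*

*Proof.* A maximizer exists because $\rho_\sigma>0$, $G\ge0$, and $G$ grows superlinearly as $a$ or $b\to+\infty$. Maximizers are characterized by $(\rho_\uparrow,\rho_\downarrow)\in\partial G=\int\partial p\,dx$. This gives the converse and a solution $n^*$ of Eq. (6).

Cut a bounded range of $x$ into blocks of about $\sqrt\ell$ sites. Each cut changes the energy by at most 2, and the potential varies by $O(\ell^{-1/2})$ within a block. Fill each block with a homogeneous ground state at the block average of $n^*$, adjusting $o(\ell)$ atoms to obtain $N_\sigma$. Convexity of $e$ gives

$$E_0\le\ell\,[a\rho_\uparrow+b\rho_\downarrow-G]+o(\ell).$$

For continuous, compactly supported $f_\sigma(x)$, the same cuts give

$$\hat H-\sum_i[(a+f_\uparrow)\hat n_{i\uparrow}+(b+f_\downarrow)\hat n_{i\downarrow}]\ge-\ell\int p(a_x+f_\uparrow,b_x+f_\downarrow)\,dx-o(\ell).$$

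The two outer half-chains have negative local chemical potentials and contribute a nonnegative operator. Combining the two bounds,

$$\int(f_\uparrow n_\uparrow+f_\downarrow n_\downarrow)\,dx\le\int[p(a_x+f_\uparrow,b_x+f_\downarrow)-p(a_x,b_x)]\,dx.$$

Since $f_\sigma$ is arbitrary, this is the subgradient property. No atoms escape to infinity, because $E_0=O(\ell)$ bounds the second moment of the profile. ∎

From now on $(a,b)$ denotes any maximizer. By (E1), $a,b>0$.

**Theorem 1 (criterion).** *The cloud is PM if $b>b_c(a)$ and PS if $b<b_c(a)$. In the PS case the core has $n_\uparrow=n_0(a_x)$, so it is a ferromagnetic insulator when $a>4$. Moreover, $u_*\ge\rho_\downarrow^2/4$.*

*Proof.* Either strict inequality persists for $(a_x,b_x)$ near $x=0$. If $b<b_c(a)$, then $p=p_0(a_x)$ in a neighborhood, which gives the core densities. If $b>b_c(a)$, convexity and $p(a_x,0)=p_0(a_x)$ give

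$$n_\downarrow\ge[p(a_x,b_x)-p_0(a_x)]/b_x>0.$$

The same inequality with (E3) shows, without the Bethe ansatz, that

$$b>un_0(a)\ \Longrightarrow\ \text{PM}. \tag{7}$$

So PS requires $b\le u$. Down atoms occupy only $x^2\le b$, hence $\rho_\downarrow\le2\sqrt b\le2\sqrt u$. ∎

We first apply the criterion at large trap ratio. Define $u_\infty$ as the unique root of

$$B(u_\infty,\rho_\uparrow/2)=\rho_\downarrow. \tag{8}$$

It is the Fermi energy of free down atoms excluded from an interval of length $\rho_\uparrow$.

**Theorem 2 (large trap ratio).** *Assume $\gamma\rho_\uparrow^2>4(4+u)$, and set $\eta=4(4+u)/(\gamma\rho_\uparrow)$.*

*(a) The cloud is PS if $B(u,\rho_\uparrow/2)>\rho_\downarrow+\eta$, and PM if $B(u,\rho_\uparrow/2)<\rho_\downarrow-\eta$. The boundary therefore tends to $u_\infty$ as $\gamma\to\infty$, and $u_*\le u_\infty$.*

*(b) If also $(4+u)/\gamma\le w-4-\rho_\uparrow^2/4$, the cloud is PS for $u>w$ and PM for $u<w$. The boundary is then exactly flat.*

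*Proof.* Put $x_+^2=a/\gamma$ and $x_-^2=(a-4-u)_+/\gamma$. By (E1) and (E2), $n_\uparrow=0$ for $|x|>x_+$ and $n_\uparrow=1$ for $|x|<x_-$. Hence, for all parameters,

$$2x_-\le\rho_\uparrow\le2x_+,\qquad x_+^2\le\frac{\rho_\uparrow^2}{4}+\frac{4+u}{\gamma}. \tag{9}$$

The assumption gives $a>4+u$ and $2(x_+-x_-)\le\eta$. For $|x|<x_-$ we have $n_\downarrow=n_0(b_x-u)$. So the cloud is PS if $b<u$ and PM if $b>u$. For $|x|>x_+$ we have $n_\downarrow=n_0(b_x)$.

(a) If $b\ge u$, then

$$\rho_\downarrow\ge B(u,x_+)\ge B(u,\rho_\uparrow/2)-\eta.$$

If $b\le u$, then

$$\rho_\downarrow\le B(u,x_+)+2(x_+-x_-)\le B(u,\rho_\uparrow/2)+\eta.$$

The two claims are the contrapositives.

(b) Now $x_+^2\le w-4$, so $\rho=2x_++B(w,x_+)$. If $b>w$, (B2) gives $n\ge1$ on $|x|<x_+$. Then $\rho\ge2x_++B(b,x_+)>\rho$, which is impossible. Thus $b\le w$, and $u>w$ implies PS.

If $b\le u$, (B2) gives $n\le1$. Then $\rho\le2x_++B(b,x_+)$, so $b\ge w$. Thus $u<w$ forces $b>u$, which implies PM. ∎

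The system fitted by Eq. (1) has $\rho_\uparrow=\rho_\downarrow=\sqrt{0.4}$. Evaluating Eq. (8) by hand with the series $\Phi(u)=u/2+u^2/64+3u^3/2048+\cdots$ gives $u_\infty\approx1.72$. The value fitted to 40 atoms is 1.64.

Next we treat nearly equal traps. Let $\bar n(x)=n_0(w-x^2)$ and $J_0=J(\bar n(0))$, and define

$$F(H,\lambda)=\int_{x^2<w}\bar n(x)\,\nu_\infty\!\left(\frac{H-\lambda x^2}{J(\bar n(x))}\right)dx. \tag{10}$$

**Theorem 3 (small trap imbalance).** *The equation $F(2J_0,\alpha)=\rho_\uparrow$ has a unique root $\alpha>0$. Fix $\lambda>0$ and set $\gamma=1+\lambda/u$. For all large $u$, the cloud is PS if $\lambda>\alpha$ and PM if $\lambda<\alpha$.*

*Proof.* The function $F(2J_0,\lambda)$ is continuous and nonincreasing. It equals $\rho$ at $\lambda=0$, because $J$ is increasing, and it tends to 0 as $\lambda\to\infty$. The argument of $\nu_\infty$ equals 2 at $x=0$. Whenever $F<\rho$, it must therefore lie in $(-2,2)$ on an interval, so $F$ is strictly decreasing there. This proves that $\alpha$ exists and is unique.

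By (B2), $n\ge1$ wherever $\max(a,b)-\gamma x^2\ge4$. Hence $\max(a,b)\le4+\gamma\rho^2/4$, which is bounded and is less than $u$ for large $u$.

Put $H=u(a-b)$, so that $u(a_x-b_x)=H-\lambda x^2$. By (B1) and $h_s\le8/u$, there would be no up atoms if $H<-8$, and no down atoms if $H>8+\lambda b$. So $H$ is bounded as well.

Along any convergent subsequence, (B3) and Eq. (6) give $a,b\to w$ and $H\to H_*$, with $F(H_*,\lambda)=\rho_\uparrow$. Equation (5) gives

$$u\,[b_c(a)-b]\to H_*-2J_0.$$

Since $F$ is nondecreasing in $H$, we have $H_*>2J_0$ for $\lambda>\alpha$ and $H_*<2J_0$ for $\lambda<\alpha$. Theorem 1 finishes the proof. ∎

The two asymptotes of Eq. (1) are thus correct in form, with $u_c=u_\infty$ and $\alpha$ given by Eq. (10). We now study the boundary between them, starting with dilute clouds. We need a Hartree estimate whose error is smaller than the pressure $O(u^{3/2})$ of the down atoms. Controlling correlations by the excess kinetic energy is a standard idea [17].

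**Lemma 2.** *Fix $C>0$. As $u\to0$, uniformly in $a$ and in $b\le Cu$,*

$$p(a,b)=p_0(a)+p_0(b-un_0(a))+O(u^{13/8}).$$

*Consequently $n_\uparrow=n_0(a)+O(u^{1/2})$ and $n_\downarrow=n_0(b-un_0(a))+o(u^{1/2})$.*

*Proof.* The lower bound on $p$ is (E3). For the upper bound, take a grand-canonical ground state $\psi$ on a long ring, and measure all quantities per site. Let $m$ be the down density. Let $X-p_0(a)$ and $Y$ be the kinetic plus chemical-potential energies of the up and down atoms. Then $X\ge0$ and $Y\ge-p_0(b)$.

Comparison with the state without down atoms gives $X+Y+u\langle\hat n_\uparrow\hat n_\downarrow\rangle\le0$. Hence $X=O(u^{3/2})$ and $Y\le0$. The down kinetic energy is at least a constant times $m^3$, so $m=O(u^{1/2})$.

Split $\hat c_{i\uparrow}=\hat c_i^>+\hat c_i^<+\hat c_i^0$ according to whether $\omega(k)>a+\sqrt u$, $\omega(k)<a-\sqrt u$, or neither. The last set is a fraction $s=O(u^{1/4})$ of the Brillouin zone. The density $q$ of particles in the first set plus holes in the second obeys $q\le X/\sqrt u=O(u)$.

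Put $\phi_i=\hat n_{i\downarrow}\psi$, and let $\|\cdot\|$ be the root mean square of the norm over $i$. Then $\|\phi\|^2=m$. Since $\hat n_{i\downarrow}$ is a projection commuting with the up operators,

$$\|\hat c^>\phi\|^2\le q,\qquad\|\hat c^0\phi\|^2\le sm,\qquad\|\hat c^<\phi\|^2\ge(n_0(a)-s)\,m-q.$$

The last bound uses $\{\hat c^<_i,\hat c^{<\dagger}_i\}\ge n_0(a)-s$. The triangle inequality gives

$$\langle\hat n_\uparrow\hat n_\downarrow\rangle^{1/2}=\|\hat c_\uparrow\phi\|\ge\sqrt{n_0(a)m}-2\sqrt{sm}-2\sqrt q.$$

Therefore $\langle\hat n_\uparrow\hat n_\downarrow\rangle\ge n_0(a)m-O(u^{5/8})$. Since $Y+un_0(a)m\ge-p_0(b-un_0(a))$, the upper bound follows.

For the densities, use convexity and the fact that $n_0$ is Hölder continuous with exponent $1/2$. Take difference quotients with step $u$ in $a$, using $p=p_0(a)+O(u^{3/2})$, and with step $u^{17/16}$ in $b$. ∎

Define

$$D(A)=\frac1{\Phi(A)}\int\left[1-\sqrt{1-n_0(A-y^2)}\right]dy,\qquad\theta=\frac2\pi\rho_\uparrow\sqrt{2\rho_\downarrow}. \tag{11}$$

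**Theorem 4 (dilute clouds).** *Let $\rho_\downarrow\to0$ at fixed $\rho_\uparrow/\rho_\downarrow$. Write $u=2\rho_\downarrow+d\,\theta$ and $\gamma=\Phi(A)^2/\rho_\uparrow^2$, with $d$ and $A>0$ fixed. For small $\rho_\downarrow$, the cloud is PS if $A>4$ and $d>D(A)$. It is PM if $A<4$ or $d<D(A)$.*

*The function $D$ increases strictly on $[4,\infty)$ from $\pi S/2$ to 1, where $S=\int_0^1\sin(\pi y^2/2)\,dy=0.43826$. Furthermore,*

$$\begin{aligned}u_*&=2\rho_\downarrow+\sqrt2\,S\,\rho_\uparrow\sqrt{\rho_\downarrow}+o(\rho_\downarrow^{3/2}),\\ u_\infty&=2\rho_\downarrow+\frac{2\sqrt2}{\pi}\,\rho_\uparrow\sqrt{\rho_\downarrow}+o(\rho_\downarrow^{3/2}).\end{aligned} \tag{12}$$

*The minimum is located at $\gamma\simeq[8/(\pi\rho_\uparrow)]^2$.*

*Proof.* Integrating over the level sets of $n_0$ shows that $D(A)$ is the average of $1/(2\sqrt{1-s})$ over $0<s<1$, with weight $\sqrt{[A-\omega(\pi s)]_+}$. For $A'>A\ge4$, the ratio of the two weights increases with $s$. So $D$ increases strictly, and it tends to 1. At $A=4$ the weight is $2\cos(\pi s/2)$, which gives $D(4)=\pi S/2$ and $\Phi(4)=8/\pi$.

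Suppose first that $u=2\rho_\downarrow[1+o(1)]$, that $b=O(\rho_\downarrow)$, and that $a$ is bounded away from zero. Integrating the up density of Lemma 2 gives $\rho_\uparrow\sqrt\gamma=\Phi(a)+O(\sqrt{ua})$. Since $\Phi(a)/\sqrt a$ is bounded below,

$$\rho_\uparrow\sqrt\gamma=\Phi(a)[1+o(1)],\qquad x_+=O(\rho_\downarrow). \tag{13}$$

The down atoms are free outside $x_+$, so

$$\rho_\downarrow=\Phi(b)-\int_{|x|<x_+}[n_0(b_x)-n_\downarrow]\,dx.$$

The integral is $O(\rho_\downarrow^{3/2})$, and $\Phi(b)=b/2+O(b^2)$. Hence $b/u\to1$. By Lemma 2, the integrand is then uniformly

$$\frac{\sqrt b}{\pi}\left[1-\sqrt{1-n_0(a_x)}\right]+o(\sqrt{\rho_\downarrow}).$$

Using Eq. (13), we obtain

$$b=2\rho_\downarrow+\theta\,[D(a)+o(1)]. \tag{14}$$

Now fix $A$ and $d$. Equation (9) bounds $a$ away from zero and gives $x_+=O(\rho_\downarrow)$. Then $\Phi(b)\le\rho_\downarrow+2x_+$ gives $b=O(\rho_\downarrow)$. So Eqs. (13) and (14) apply, with $a\to A$.

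If $A>4$ and $d>D(A)$, then eventually $a>4+u$ and $b<u$, so the cloud is PS by (E2). If $A<4$ or $d<D(A)$, then eventually $b>un_0(a)$, so the cloud is PM by Eq. (7). Taking $A$ close to 4 gives the upper bound on $u_*$. Expanding Eq. (8) gives $u_\infty$.

For the lower bound on $u_*$, take any PS point with $u\le u_\infty+\theta$ and arbitrary $\gamma$. Equation (7) gives $b\le un_0(a)$. Lemma 2 gives $\rho_\downarrow\le\Phi(b)+o(u)$, so $b\ge2\rho_\downarrow[1-o(1)]$. These facts force $u/(2\rho_\downarrow)\to1$ and $n_0(a)\to1$. Equation (14) now yields

$$u\ge b\ge2\rho_\downarrow+\theta\,[D(4)+o(1)].$$

Equality to this order requires $a\to4$. Equation (13) then fixes $\gamma$. ∎

The minimum seen in Ref. [4] therefore survives in large dilute clouds, with depth $0.28\,\rho_\uparrow\sqrt{\rho_\downarrow}$. For $d$ between $\pi S/2$ and 1, increasing $\gamma$ takes the cloud from PM to PS and back to PM.

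The mechanism is visible in Eq. (11). The down density is a concave function of the barrier created by the up atoms. A barrier with soft shoulders therefore displaces fewer down atoms than a rectangular one of the same height and area.

Finally we turn to clouds with a wide Mott core. Define

$$\kappa(u)=4\left[\int_0^1\sqrt{1-h_M(s)/h_s}\;ds\right]^2,\qquad \gamma_c(u)=1+\kappa(u)\,\frac{\sqrt{u^2+16}-u}{\rho_\uparrow^2}. \tag{15}$$

**Theorem 5 (dense clouds).** *Assume either $\rho_\downarrow\ge\rho_\uparrow\ge9/2$ or $\rho^2>16+4\rho_\uparrow^2$. Then, for all $u>0$ and $\gamma>1$:*

- *the cloud is PS, with a ferromagnetic insulating core, if $u>w$ and $\gamma>\gamma_c(u)$;*
- *the cloud is PM if $u<w$ or $\gamma<\gamma_c(u)$.*

*In particular, $u_*=u_\infty=w$. For all $u$ one has $2\le\kappa\le4$, and $\kappa>5/2$ for $u\ge20$.*

*Proof.* We first bound $\kappa$. Since $h_M$ is odd about $1/2$,

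$$\frac{\sqrt\kappa}{2}=\int_0^1\varphi\big(|h_M(s)|/h_s\big)\,ds,\qquad\varphi(z)=\frac{\sqrt{1+z}+\sqrt{1-z}}2.$$

The function $\varphi$ is concave and decreases from 1 to $1/\sqrt2$. This gives $2\le\kappa\le4$, and also

$$\frac{\sqrt\kappa}{2}\ge1-\left(1-\frac1{\sqrt2}\right)\bar z,\qquad\bar z=\frac1{h_s}\int_0^1|h_M|\,ds=\frac{2\Delta}{h_s},$$

where $\Delta=e(1,0)-e(\tfrac12,\tfrac12)$. The Lieb-Wu formula [11], with the Bessel bounds $|\mathcal J_0|\le1$ and $|\mathcal J_1(y)|\le y/2$, gives

$$\Delta=4\int_0^\infty\frac{\mathcal J_0(y)\mathcal J_1(y)}{y\,(1+e^{uy/2})}\,dy\le\frac{4\ln2}{u}.$$

Thus $\bar z\le\frac{\ln2}{2}(1+\sqrt{1+16/u^2})$. For $u\ge20$ this is below 0.71, so $\kappa>5/2$.

Put $r^2=\rho^2/4-4$. Either hypothesis implies $\rho_\downarrow\ge\rho_\uparrow$ and

$$r^2>2\rho_\uparrow^2/\kappa(u)\qquad\text{for all }u\ge\rho^2/4. \tag{16}$$

Also $w\ge\rho^2/4$, because $\Phi(w)\le2\sqrt w$.

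For $h\ge h_s$, define

$$I(h)=\int\nu(h-y^2)\,dy=2\int_0^1\sqrt{h-h_M(s)}\,ds,\qquad R^2=\frac{h+h_s}{\gamma-1}.$$

The function $I$ is increasing and unbounded, with $I(h_s)=\sqrt{\kappa h_s}$. The ratio $(h-h_M)/(h+h_s)$ is nondecreasing in $h$. Comparing with $h=h_s$ gives

$$\frac{I(h)}{\sqrt{\gamma-1}}\ge R\sqrt{\kappa/2}. \tag{17}$$

Consider chemical potentials with $b\le u$, $h=a-b\ge h_s$ and $R^2\le b-4$. For $|x|\le R$, (B2) gives $n=1$ and $n_\uparrow=\nu(h-(\gamma-1)x^2)$. For $|x|>R$ we have $b_x-a_x>h_s$ and $a_x<u$, so (B1) and (E1) exclude up atoms. Thus $n=n_0(b_x)$ everywhere, and

$$\int n\,dx=\Phi(b),\qquad\int n_\uparrow\,dx=\frac{I(h)}{\sqrt{\gamma-1}}. \tag{18}$$

*Separation.* Let $u>w$ and $\gamma>\gamma_c(u)$. Choose $h>h_s$ with $I(h)=\rho_\uparrow\sqrt{\gamma-1}$, and set $b=w$, $a=w+h$. Equations (16) and (17) give $R^2<r^2\le w-4$. Hence Eq. (18) applies and reproduces both atom numbers. By Lemma 1, $(a,b)$ is a maximizer. It satisfies $b<u$, $a-b>h_s$ and $a>4$, so Theorem 1 gives a PS cloud with an insulating core.

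*Mixing.* Suppose the cloud is not PM. Then $b\le b_c(a)$, so $b\le u$ and $a>b$. We show that $u\ge w$ and $\gamma\ge\gamma_c(u)$.

Assume first that $a/\gamma>b$. Then $a_x>b_x$ throughout the cloud, so convexity and spin symmetry give $n_\uparrow\ge n_\downarrow$. The shell $b<x^2<a/\gamma$ contains only up atoms. This contradicts $\rho_\downarrow\ge\rho_\uparrow$.

So the cloud lies within $x^2\le b$, and $n\le1$ by (B2). It follows that $u\ge b\ge\rho^2/4=4+r^2$. In particular $a>4$, so $h=a-b\ge h_s$.

On $|x|<r$, (B2) gives $n_\uparrow=\nu(h-(\gamma-1)x^2)$. This expression is nonincreasing in $|x|$ and vanishes beyond $R$. If $R>r$, Eqs. (16) and (17) would give

$$\rho_\uparrow\ge\frac rR\,\frac{I(h)}{\sqrt{\gamma-1}}\ge r\sqrt{\kappa/2}>\rho_\uparrow,$$

which is impossible. Therefore $R^2\le r^2\le b-4$, and Eq. (18) applies. It gives $b=w$, so $u\ge w$. It also gives $\rho_\uparrow\sqrt{\gamma-1}=I(h)\ge\sqrt{\kappa h_s}$, which is $\gamma\ge\gamma_c(u)$. ∎

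For dense clouds the two thresholds act independently, whereas Eq. (1) adds them. Separation occurs at a finite trap ratio for $u$ arbitrarily close to the critical value, and the boundary has no dip below $u_\infty$.

Reference [3] reports that the ferromagnetic core appears at $\gamma=2.6$ for $u=6$ and $\rho_\uparrow^2=\rho_\downarrow^2=2.4$. Equation (15) and the bounds on $\kappa$ give $2.2<\gamma_c<3.1$. That filling lies outside the hypotheses of Theorem 5, so this is only a consistency check.

## IV. Conclusions

We have derived the phase-separation boundary of large Fermi-Hubbard clouds in a spin-dependent harmonic trap. At every filling the critical interaction lies between $\rho_\downarrow^2/4$ and $u_\infty$, and the two asymptotes of the boundary are given by Eqs. (8) and (10).

The shape between the asymptotes depends on the filling. Dilute clouds have a minimum where the up atoms first fill their band, with the critical interaction given by Eq. (12). Dense clouds separate above the two thresholds $u=w$ and $\gamma=\gamma_c(u)$, and have no such minimum.

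At intermediate fillings, Theorem 1 determines the boundary through the Bethe-ansatz equation of state, but we have not reduced it to a closed form. We also have not found the filling at which the minimum disappears, or the corrections for a finite number of atoms.
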